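# Kirchhoff equations in $\mathbb R^3$ without a condition on $x\cdot\nabla V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ye found a positive ground state of $-(a+b\int|\nabla u|^2)\Delta u+Vu=u^p$ in $\mathbb R^3$ for $2<p<5$ and potential wells satisfying $x\cdot\nabla V\le V$. We prove that a positive solution exists with no condition on $\nabla V$. The result holds for bounded measurable wells, all $b\ge0$, all $1<p<5$, and a general class of Berestycki–Lions nonlinearities. It answers a question of Huang, Liu and Wu in dimension three. We also obtain ground states under several hypotheses involving no derivative of $V$. Finally, under the hypotheses of Li and Ye, a sign-changing solution can have less energy than every positive solution.

## 1. Introduction

Let $a>0$ and $b\ge 0$. We study
$$-\Big(a+b\int|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\qquad u>0,\quad u\in H^1(\mathbb R^3).\tag{K}$$
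Integrals are over $\mathbb R^3$ unless indicated, and $\|\cdot\|$ is the $H^1$ norm. Put $D(u)=\int|\nabla u|^2$, $F(s)=\int_0^sf$, and
$$I(u)=\frac a2D(u)+\frac b4D(u)^2+\frac12\int Vu^2-\int F(u).$$
A *ground state* is a solution of (K) with least energy $I$ among all solutions of (K). As in [LY], positivity is part of the problem. Theorem 3 and Remark 9 treat sign-changing competitors.

### Previous results

The following results concern wells, that is, $V\le V_\infty=\lim_{|x|\to\infty}V$. For $f=u^p$ with $p>3$, the Nehari method applies [HZ]. The difficult range is $p<3$.

* Li and Ye [LY, Theorem 1.1] obtained a ground state for $2<p<5$. They assume that $V$ is continuous and weakly differentiable, that $x\cdot\nabla V\in L^\infty\cup L^{3/2}$, and that
$$x\cdot\nabla V\le V.\tag{1.1}$$
* Guo [G] and Tang and Chen [TC] reached $1<p<5$ and more general $f$ under Hardy-type bounds on $x\cdot\nabla V$. Chen and Tang [CT] obtained a least energy solution for continuous Berestycki–Lions nonlinearities when $0\le V\in C^1$ and $x\cdot\nabla V\le a/(2|x|^2)$.
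* Liu, Luo and Zhang [LLZ] cover $1<p<5$ under hypotheses that include $0\le x\cdot\nabla V\le\frac{p-1}{p+1}V$.
* Huang, Liu and Wu [HLW, question $(Q_1)$] asked whether such conditions are needed for a positive solution. They removed them for small $b$. They also left open how to find a ground state without them.

Such conditions are still assumed in recent work [M]. For Berestycki–Lions nonlinearities they appear even when $b=0$; see [JT, AP].

### New results

Put $h=V_\infty-V$, $g(s)=f(s)-V_\infty s$ and $G(s)=\int_0^sg$. We assume the following.

**(V)** $V\in L^\infty(\mathbb R^3)$, $h\ge0$, $h\not\equiv0$, and $h(x)\to0$ as $|x|\to\infty$. For some $c_0>0$, $aD(u)+\int Vu^2\ge c_0\|u\|^2$ on $H^1$.

**(F1)** $f\in C^1[0,\infty)$, $f(0)=f'(0)=0$, and $f'(s)=o(s^4)$ as $s\to\infty$.

**(F2)** $G$ has a positive zero, and $g(\zeta)>0$ at the smallest positive zero $\zeta$.

The coercivity in (V) implies $V_\infty>0$. It is automatic if $V\ge0$. The potentials of [LY] satisfy (V): by (1.1), $V(rx)/r$ is nonincreasing in $r$ with limit $0$, so $V\ge0$.

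Condition (F2) is the Berestycki–Lions condition $\sup G>0$ together with a transversality requirement. Since $\zeta g(\zeta)=\zeta f(\zeta)-2F(\zeta)$, transversality is automatic if $sf(s)>2F(s)$ for $s>0$, or if $f(s)/s$ is nondecreasing. For any given $f$ it holds for almost every admissible $V_\infty$, by Sard's theorem applied to $2F(s)/s^2$.

Set $f(s)=0$ for $s<0$, and let
$$c=\inf\Big\{\max_{[0,1]}I\circ\gamma:\ \gamma\in C([0,1],H^1),\ \gamma(0)=0,\ I(\gamma(1))<0\Big\}.$$

**Theorem 1.** *Let $a>0$ and $b\ge0$, and assume (V), (F1) and (F2). Then (K) has a solution. If $f(s)/s$ is bounded below, there is a solution with $I(u)=c$. In particular this holds for $f(u)=u^p$ and every $1<p<5$.*

**Theorem 2.** *Let $a,b>0$ and $f(u)=u^p$ with $1<p<5$, and assume (V). Then $I$ is bounded below on the solutions of (K). A ground state exists if $p\ge3$. If $p<3$, a ground state exists under any one of the following conditions.*

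1. *$V\ge\theta_pV_\infty$, where $\theta_p\in(0,1)$ depends only on $p$. One can take $\theta_p=\frac12$ for $p\ge2$.*
2. *$V=V_\infty$ outside a bounded set.*
3. *$b\notin[b_1,b_2]$, where $0<b_1\le b_2<\infty$ depend only on $a,p,V$.*
4. *$(3-p)\,x\cdot\nabla V\le(p-1)V+\dfrac{(5-p)a}{4|x|^2}$ in the sense of distributions.*

Conditions 1–3 involve no derivative of $V$. Condition 4 follows from (1.1) when $2\le p<3$, so Theorem 2 contains the theorem of Li and Ye. Condition 4 also follows from the conditions of [CT] and [LLZ] quoted above.

The last step of the proof in [LY] minimizes over all nontrivial critical points and asserts that the minimizer is positive. This can fail.

**Theorem 3.** *There are $a,b>0$, $p\in(2,3)$ and a Lipschitz potential $V\ge1$ satisfying all the hypotheses of [LY, Theorem 1.1] with the following property. The equation with $f(u)=|u|^{p-1}u$ has a sign-changing solution whose energy is smaller than that of every positive solution.*

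Two limitations should be noted. Theorem 1 needs $f\in C^1$ and transversality, which [CT] does not. When $p<3$ and all of conditions 1–4 fail, we obtain a positive mountain pass solution but do not prove that the least energy is attained.

### Method

We work in the component $\Omega$ of $\{I<c\}$ containing $0$. Dilating a bump at infinity shows that bounded Palais–Smale sequences in $\Omega$ are compact. If $\Omega$ were unbounded, a penalized minimization would give arbitrarily large solutions of Morse index at most one of a local equation. Section 3 rules these out.

That section uses the sliding method, the inequality of Sternberg and Zumbrun [SZ], and an idea of Cabré, Figalli, Ros-Oton and Serra [CFRS]. Locating Palais–Smale sequences near a separating set goes back to Ghoussoub and Preiss [GP]. For Theorem 2 we replace the Pohozaev identity by a Bochner-type inequality in the spirit of Gidas and Spruck [GS].

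## 2. Preliminaries

**A reduction.** Suppose $f(s)/s$ is not bounded below. Choose $s_1>\zeta$ with $f(s_1)<-\|V\|_\infty s_1$. Redefine $f$ on $(s_1,\infty)$ so that it remains $C^1$, satisfies $f(s)<-\|V\|_\infty s$ there, and is eventually linear. Testing with $(u-s_1)^+$ shows that solutions of the new problem satisfy $u\le s_1$, so they solve (K). We may therefore assume
$$g(s)\ge-Ls\quad(s\ge0)\qquad\text{for some }L>0.\tag{2.1}$$

**Regularity.** We use standard elliptic theory [GT]. If $W\in L^\infty$ and $\kappa>0$, every $H^1$ solution of $-\kappa\Delta u+Wu=f(u)$ lies in $H^2\cap W^{2,q}_{\rm loc}$ for all $q<\infty$ and tends to $0$ at infinity. It decays exponentially if $W\to V_\infty$. If the quadratic part is coercive, every nontrivial solution is positive. Since $f(s)=o(s^5)$, the Brezis–Kato iteration turns a bound in $H^1(B_r)$ into a bound in $C^{1,1/2}(B_{r/2})$.

**The functionals.** By (F1), $I$ is $C^2$, and $I'$ is Lipschitz on bounded sets. Also
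$$I(u)\ge\frac{c_0}4\|u\|^2-CD(u)^3,\tag{2.2}$$
so $c>0$. For $\kappa>0$ put
$$J_\kappa(u)=\frac\kappa2D(u)+\frac12\int Vu^2-\int F(u).$$

**The problem at infinity.** By the constrained minimization theorem of Berestycki and Lions [BL] and scaling,
$$S=\sup_{w\in H^1\setminus\{0\}}D(w)^{-3}\int G(w)$$
is finite, positive, and attained by a positive function $Q$. For $\alpha>0$, let $d_\alpha$ be the positive root of $6Sd^2=\alpha+bd$, and set
$$c_\infty(\alpha)=\max_{d\ge0}\Big(\frac\alpha2d+\frac b4d^2-Sd^3\Big)=\frac\alpha3d_\alpha+\frac b{12}d_\alpha^2 .$$
Since $h\ge0$, $h\not\equiv0$ and $Q>0$, the path $t\mapsto Q(\cdot/t)$ gives $c<c_\infty(a)$. Fix $0<\sigma<\frac12\min\{a,c_0\}$ with
$$c<c_\infty(a-\sigma).\tag{2.3}$$
The quadratic part of $J_\kappa$ is coercive for $\kappa\ge a-\sigma$.

Let $0\ne w\in H^1$ solve $-\kappa\Delta w=g(w)$, and let $d=D(w)$. The Pohozaev identity [BL] and the definition of $S$ give
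$$\int G(w)=\frac{\kappa d}6,\qquad 6Sd^2\ge\kappa.\tag{2.4}$$
If $\kappa\ge\alpha+bd$, then $d\ge d_\alpha$. Hence
$$\kappa\ge\alpha+bd\quad\Longrightarrow\quad\frac\alpha3d+\frac b{12}d^2\ge c_\infty(\alpha).\tag{2.5}$$

## 3. A bound for solutions of Morse index at most one

We call $v$ *stable* in a ball $B$ if $\int g'(v)\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in H^1_0(B)$.

**Proposition 4.** *Let $\bar h:[0,\infty)\to[0,\infty)$ be nonincreasing with limit $0$. Let $\mathcal C$ be the set of positive $v\in H^1$ such that:*

* *(a) $-\Delta v=g(v)+k(x)v$ for some measurable $k$ with $0\le k(x)\le\bar h(|x|)$;*
* *(b) of any two disjoint balls, $v$ is stable in at least one;*
* *(c) $\frac14D(v)\le\int\big(G(v)+\frac12kv^2\big)$.*

*Then $\mathcal C$ is bounded in $H^1$.*

**Proof.** Constants depend only on $g$ and $\bar h$.

**Step 1: local integral bounds.** This step uses only (a). Choose $\xi>\zeta$ with $g>0$ on $[\zeta,\xi]$. Then $G(s)<G(\xi)$ on $[0,\xi)$ and $g(\xi)>0$. So there is $\tau>0$ with
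$$G(\xi)-G(s)\ge3\tau(\xi-s)\qquad(0\le s\le\xi).$$
Let $-\phi''=g(\phi)-2\tau$, $\phi(0)=\xi$, $\phi'(0)=0$. Then $\phi''(0)<0$, and $\frac12\phi'^2\ge\tau(\xi-\phi)$ while $0\le\phi\le\xi$. Thus $\phi$ decreases to $0$ at a finite time $t_0$.

Take $r_0\ge10$ large and put $R_0=r_0+t_0$. The function $Z(x)=\phi((|x|-r_0)^+)$ is $C^{1,1}$ on $\overline B_{R_0}$, vanishes on the boundary, and satisfies $-\Delta Z\le g(Z)-\tau$. We claim that
$$\min_{\overline B_{R_0}(y)}v\le\xi\qquad\text{for every }y.\tag{3.1}$$
Otherwise a translate of $Z$ lies strictly below $v$. Slide it towards infinity. Since $v>0$ and $v\to0$, it first touches $v$ at an interior point of its ball. Near that point $v-Z\ge0$ and $-\Delta(v-Z)\ge\tau/2$. This contradicts the strong maximum principle.

By (2.1), $-\Delta v+Lv\ge0$. In particular
$$|\Delta v|\le-\Delta v+2Lv.\tag{3.2}$$
The weak Harnack inequality [GT, Theorem 8.18] gives $\|v\|_{L^2(B_{R_0}(y))}\le C\inf_{B_{R_0}(y)}v\le C$. Testing (3.2) with a cutoff then bounds $\Delta v$ in $L^1(B_5(y))$. Writing $v$ there as a Newtonian potential plus a harmonic function, we obtain
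$$\|v\|_{L^2(B_4(y))}+\|\nabla v\|_{L^1(B_4(y))}\le C\qquad\text{for every }y.\tag{3.3}$$

**Step 2: a geometric inequality.** Define $\mathcal A\ge0$ by $\mathcal A^2=|\nabla^2v|^2-|\nabla|\nabla v||^2$. Where $\nabla v\ne0$, put $\nu=\nabla v/|\nabla v|$. In an orthonormal frame with $e_3=\nu$,
$$\mathcal A^2=|\nabla v|^2|\nabla\nu|^2=\sum_{i\le3,\ j\le2}v_{ij}^2.\tag{3.4}$$

Suppose $v$ is stable in $B$, and let $\eta\in C_c^\infty(B)$. The derivative $v_i$ satisfies $-\Delta v_i=g'(v)v_i+\partial_i(kv)$ weakly. Test with $v_i\eta^2$ and sum over $i$:
$$\sum_i\int|\nabla(v_i\eta)|^2-\int g'(v)|\nabla v|^2\eta^2=\int|\nabla v|^2|\nabla\eta|^2-\int kv\operatorname{div}(\eta^2\nabla v).$$
Stability with $\varphi=|\nabla v|\eta$ shows that the left side is at least $\int\mathcal A^2\eta^2$. By (3.2),
$$\int v|\Delta v|\eta^2\le\int\nabla v\cdot\nabla(v\eta^2)+2L\int v^2\eta^2.$$
Consequently
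$$\int\mathcal A^2\eta^2\le C\int|\nabla v|^2|\nabla\eta|^2+C\|k\|_{L^\infty(B)}\int(|\nabla v|^2+v^2)\eta^2.\tag{3.5}$$
No derivative of $k$ appears in this estimate.

**Step 3: pointwise bounds.** We claim that
$$v\text{ stable in }B_1(y)\quad\Longrightarrow\quad\|v\|_{C^{1,1/2}(B_{1/4}(y))}\le C.\tag{3.6}$$
Take $\chi\in C_c^\infty(B_1(y))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(y)$. Put $N=1+\int|\nabla v|^2\chi^6$. By (3.3), and (3.5) with $\eta=\chi^4$, we have $\int\mathcal A^2\chi^8\le CN$.

By (3.4), $|\Delta v-v_{\nu\nu}|\le C\mathcal A$ and $|\nabla^2v|\le|\Delta v|+C\mathcal A$. Following [CFRS], we use the identity $\operatorname{div}(|\nabla v|\nabla v)=|\nabla v|(\Delta v+v_{\nu\nu})$. With (3.2) it gives
$$|\nabla v||\nabla^2v|\le-\tfrac12\operatorname{div}(|\nabla v|\nabla v)+C(\mathcal A+v)|\nabla v|\quad\text{a.e.}$$
Multiply by $\chi^8$ and integrate. This yields $\|\nabla(|\nabla v|^2\chi^8)\|_{L^1}\le CN$. By the Sobolev inequality, $\int|\nabla v|^3\chi^{12}\le CN^{3/2}$. Hence, by (3.3),
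$$N-1\le\Big(\int_{B_1(y)}|\nabla v|\Big)^{1/2}\Big(\int|\nabla v|^3\chi^{12}\Big)^{1/2}\le CN^{3/4}.$$
So $N\le C$, and (3.6) follows by regularity.

For each $r>0$, let $z_r$ be the centre of a ball of radius $r$ in which $v$ is not stable. If there is no such ball, let $z_r=0$. By (b), $v$ is stable in $B_r(y)$ whenever $|y-z_r|\ge2r$. In particular, with $B^*=B_2(z_1)$,
$$v+|\nabla v|\le C\quad\text{on }\mathbb R^3\setminus B^*.\tag{3.7}$$
Multiply the equation by $(x-z_1)\cdot\nabla v$ and integrate over $B^*$. The boundary terms are bounded by (3.7), so
$$3\int_{B^*}G(v)\le\frac12\int_{B^*}|\nabla v|^2+C\int_{B^*}v|\nabla v|+C.$$
By (3.3) and Young's inequality,
$$\int_{B^*}G(v)\le\frac15D(v)+C.\tag{3.8}$$

**Step 4: large values force $\mathcal A$ to be nonzero.** Let $\zeta_1$ be the largest zero of $g$ in $[0,\xi]$. Then $\zeta_1<\zeta$. Fix $\zeta_2\in(\zeta_1,\zeta)$. We claim that there is $\ell\ge1$ with the following property. If $v\in\mathcal C$ is stable in $B_\ell(y)$, $k\le1/\ell$ there, and $v(y)\ge\zeta_2$, then
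$$\int_{B_\ell(y)}\mathcal A^2\ge1/\ell.\tag{3.9}$$

Otherwise take counterexamples $(v_n,y_n)$ with $\ell=n$. By (3.6), a subsequence of $v_n(\cdot+y_n)$ converges in $C^1_{\rm loc}$ to a bounded solution $w\ge0$ of $-\Delta w=g(w)$. This solution is stable in every ball and satisfies (3.1). Also $w(0)\ge\zeta_2$.

Suppose $w$ is not constant, and take a closed ball on which $\nabla w\ne0$. By (3.4), the gradients of the translated fields $\nu_n$ tend to $0$ in $L^2$ on this ball. So $\nabla w/|\nabla w|$ is a constant vector $e$ there. For $e'\perp e$, the function $\partial_{e'}w$ solves $-\Delta z=g'(w)z$ and vanishes on a ball. By unique continuation for bounded potentials, it vanishes identically. Thus $w=W(x\cdot e)$ with $-W''=g(W)$. Using wide cutoffs in the transverse variables, stability gives
$$\int_{\mathbb R}\big(\varphi'^2-g'(W)\varphi^2\big)\ge0\qquad(\varphi\in H^1(\mathbb R)).$$

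Suppose $W'(t_1)=0$. This zero is simple, by ODE uniqueness. Let $t_2\in(t_1,\infty]$ be the next zero, and put $\varphi=W'\mathbf 1_{(t_1,t_2)}$. Then $\varphi\in H^1(\mathbb R)$. Indeed, if $t_2=\infty$, both $W'$ and $W'''=-g'(W)W'$ lie in $L^1\cap L^\infty(t_1,\infty)$. The quadratic form vanishes at $\varphi$, so $\varphi$ minimizes it and solves the linearized ODE on $\mathbb R$. This is impossible, since $\varphi\not\equiv0$ vanishes on a half-line. Hence $W$ is monotone.

Whether $w$ is constant or monotone, $\sup w$ is a zero of $g$. It is at most $\xi$ by (3.1). Hence $\sup w\le\zeta_1<w(0)$, a contradiction.

**Step 5: conclusion.** Let $R\ge\ell$ satisfy $\bar h(R)\le1/\ell$. Put $\omega(R)=R^{-2}+\bar h(R)$ and $P=\{0,z_{2R}\}$. The constants below do not depend on $R$.

If $\operatorname{dist}(y,P)\ge4R$, then $v$ is stable in $B_{2R}(y)$ and $k\le\bar h(R)$ there. By (3.5),
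$$\int_{B_R(y)}\mathcal A^2\le C\omega(R)\int_{B_{2R}(y)}(|\nabla v|^2+v^2).$$
Integrating over these $y$ gives
$$\int_{\{\operatorname{dist}(x,P)\ge5R\}}\mathcal A^2\le C\omega(R)\|v\|^2.$$
Now integrate (3.9) over the points $y$ with $v(y)\ge\zeta_2$ and $\operatorname{dist}(y,P)\ge6R$. We get
$$|\{v\ge\zeta_2\}|\le CR^3+C\omega(R)\|v\|^2.$$

There is $\mu_0>0$ with $G(s)\le-\mu_0s^2$ on $[0,\zeta_2]$. By (3.3), (3.7) and (3.8),
$$\int\big(G(v)+\mu_0v^2\big)\le\frac15D(v)+C+C|\{v\ge\zeta_2\}|.$$
Also $\int kv^2\le CR^3+\bar h(R)\|v\|^2$ by (3.3). Inserting these bounds in (c),
$$\frac1{20}D(v)+\mu_0\int v^2\le CR^3+C\omega(R)\|v\|^2.$$
Fix $R$ so large that the last term can be absorbed. ∎

## 4. Proof of Theorem 1

Let $\Omega$ be the connected component of the open set $\{I<c\}$ that contains $0$. It is open and path connected. By the definition of $c$,
$$0\le I<c\ \text{ in }\Omega,\qquad I=c\ \text{ on }\partial\Omega.\tag{4.1}$$

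**Lemma 5.** *Let $(u_n)\subset\Omega$ be bounded, with $D(u_n)\to A$ and $J_\kappa'(u_n)\to0$, where $|\kappa-a-bA|\le\sigma$. Then a subsequence converges in $H^1$.*

**Proof.** We may assume $u_n\rightharpoonup u$. Suppose first that $\sup_y\int_{B_1(y)}|u_n-u|^2\to0$. Lions' lemma [W, Lemma 1.21] gives $u_n\to u$ in $L^4$. Since $|f(s)|\le\varepsilon(|s|+|s|^5)+C_\varepsilon|s|^3$, we get $\int f(u_n)(u_n-u)\to0$. Then $J_\kappa'(u_n)(u_n-u)\to0$ and coercivity give $u_n\to u$.

Otherwise, along a subsequence, $u_n(\cdot+y_n)\rightharpoonup w\ne0$ with $|y_n|\to\infty$. We show that this is impossible. The limit solves $-\kappa\Delta w=g(w)$, and $d:=D(w)\le A$. Put $w_t=w(\cdot/t)$ for $t>0$, $w_0=0$, and
$$\gamma_n(t)=u_n+(w_t-w)(\cdot-y_n),\qquad\psi_n(t)=I(\gamma_n(t))-I(u_n).$$
By exponential decay and the equation, the derivatives of $w$ up to order three lie in $L^2$ with any polynomial weight. So $t\mapsto w_t\in H^1$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$.

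We claim that $\psi_n\to\psi$ locally uniformly on $[0,\infty)$ and in $C^2$ near $t=1$, where
$$\psi(t)=\frac{a+bA}2(t-1)d+\frac b4(t-1)^2d^2-\frac{\kappa d}6(t^3-1).$$
The first two terms arise from $D(\gamma_n(t))\to A+(t-1)d$, which follows by expanding the square. For the other terms, note that $V(\cdot+y_n)\to V_\infty$ boundedly and pointwise. Moreover, if $z_n\rightharpoonup z$ and $\varphi_n\to\varphi$ in $H^1$, then (F1) gives
$$\int f(z_n)\varphi_n\to\int f(z)\varphi,\qquad\int f'(z_n)\varphi_n^2\to\int f'(z)\varphi^2.$$
Apply these facts along arbitrary convergent sequences $t_n$, using $F(z+\varphi)-F(z)=\int_0^1f(z+s\varphi)\varphi\,ds$. The remaining terms of $\psi_n$ converge to $-\int(G(w_t)-G(w))$, and so do their first two derivatives near $t=1$. By (2.4), this is the last term of $\psi$.

Now
$$\psi'(t)=\frac d2\big(a+b(A-d)+bdt-\kappa t^2\big).$$
This concave quadratic is positive at $0$, so it has exactly one positive zero $t_*$. Thus $\psi$ increases strictly on $[0,t_*]$, decreases strictly to $-\infty$ afterwards, and satisfies $\psi''(t_*)<0$. Since $\kappa\ge a-\sigma+bd$, (2.5) and (2.3) give
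$$\psi(0)\le-\frac{a-\sigma}3d-\frac b{12}d^2\le-c_\infty(a-\sigma)<-c.$$
Fix $t_1>1$ with $\psi(t_1)<-c$.

Recall that $\psi_n(1)=\psi(1)=0$. For large $n$, we have $\psi_n\le0$ on at least one of the intervals $[0,1]$ and $[1,t_1]$:

* If $t_*>1$, then $\psi_n'>0$ on a fixed neighbourhood of $1$, and $\psi_n<0$ on the rest of $[0,1]$.
* If $t_*<1$, then $\psi_n'<0$ on a fixed neighbourhood of $1$, and $\psi_n<0$ on the rest of $[1,t_1]$.
* If $t_*=1$, then $\psi_n$ is concave on a fixed neighbourhood of $1$ and negative on the rest of $[0,t_1]$. Choose the side according to the sign of $\psi_n'(1)$.

On that interval $\gamma_n$ is a path in $\{I<c\}$ through $u_n$, so it stays in $\Omega$. At its other endpoint, $I<I(u_n)-c<0$. This contradicts (4.1). ∎

**Lemma 6.** *The set $\Omega$ is bounded.*

**Proof.** Suppose not. By (2.2), $D$ is unbounded on $\Omega$. By connectedness, it takes every value $T>0$ there. For large $T$, consider
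$$\Phi(u)=I(u)+4c\Big(\frac{D(u)}T-1\Big)^2.$$
Then $0\le\inf_{\overline\Omega}\Phi<c$. By (4.1), every $u\in\overline\Omega$ with $\Phi(u)<c$ lies in $\Omega$ and satisfies $T/2<D(u)<3T/2$.

Ekeland's principle on $\overline\Omega$ therefore gives a minimizing sequence in $\Omega$ with $\Phi'\to0$. It is bounded by (2.2). We have $\Phi'(u)=J_\kappa'(u)$ with
$$\kappa=a+bD(u)+\frac{16c}T\Big(\frac{D(u)}T-1\Big).$$
Along the sequence, the last term has modulus at most $8c/T\le\sigma$. By Lemma 5, the infimum is attained at some $u\in\Omega$. With the corresponding $\kappa$, we have $J'_\kappa(u)=0$ and $u>0$. The second-order condition gives
$$J_\kappa''(u)[\varphi,\varphi]=\Phi''(u)[\varphi,\varphi]\ge0\quad\text{whenever }\int\nabla u\cdot\nabla\varphi=0.\tag{4.2}$$

Put $v(x)=u(\sqrt\kappa x)$ and $k(x)=h(\sqrt\kappa x)$. We check that $v\in\mathcal C$, with $\bar h(r)=\operatorname{ess\,sup}_{|x|\ge r\sqrt{a/2}}h$.

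Condition (a) holds because $\kappa\ge a/2$. If (b) failed, then, since $k\ge0$, the form $J_\kappa''(u)$ would be negative definite on a plane. This contradicts (4.2). Finally, $I(u)<c$ gives, for large $T$,
$$\int\Big(G(u)+\frac12hu^2\Big)>\frac a2D(u)+\frac b4D(u)^2-c\ge\frac\kappa4D(u).$$
Dividing by $\kappa^{3/2}$ gives (c).

However,
$$D(v)=\kappa^{-1/2}D(u)\ge\frac T2(2a+2bT)^{-1/2}\to\infty\qquad(T\to\infty).$$
This contradicts Proposition 4. ∎

**End of the proof.** Let $\delta>0$ with $\varepsilon:=\delta^2<c/2$. We claim that there is $z$ with
$$\operatorname{dist}(z,\partial\Omega)\le3\delta,\qquad|I(z)-c|\le2\varepsilon,\qquad\|I'(z)\|<8\delta.$$
If not, the quantitative deformation lemma [W, Lemma 2.3] gives a continuous map $\eta:H^1\to H^1$ with three properties:

* $\|\eta(u)-u\|\le\delta$ for all $u$;
* $\eta(u)=u$ if $|I(u)-c|>2\varepsilon$;
* $I(\eta(u))\le c-\varepsilon$ if $\operatorname{dist}(u,\partial\Omega)\le\delta$ and $I(u)\le c+\varepsilon$.

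Take a path $\gamma$ as in the definition of $c$ with $\max I\circ\gamma\le c+\varepsilon$. The path $\eta\circ\gamma$ has the same endpoints, so it meets $\partial\Omega$ at some time $t$. Then $\operatorname{dist}(\gamma(t),\partial\Omega)\le\delta$, and so $I(\eta(\gamma(t)))\le c-\varepsilon$. This contradicts (4.1).

Let $\delta\to0$. By Lemma 6, $I$ and $I'$ are Lipschitz on a neighbourhood of $\overline\Omega$. We thus obtain a bounded sequence $u_n\in\Omega$ with $I(u_n)\to c$ and $I'(u_n)\to0$. Lemma 5, with $\kappa=a+bA$, gives a critical point at the level $c>0$. It is nontrivial, hence positive. ∎

## 5. Ground states

Let $f(u)=u^p$. For $\kappa\ge a$, consider the local problem
$$-\kappa\Delta u+Vu=u^p,\qquad 0<u\in H^1.\tag{5.1}$$
Define $E_\kappa(u)=J_\kappa(u)-\frac{\kappa-a}4D(u)$. This equals $I(u)$ when $\kappa=a+bD(u)$.

For a solution of (5.1), put $K=\kappa D(u)$ and $M=\int Vu^2$. Since $\int u^{p+1}=K+M$,
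$$E_\kappa(u)=\frac{p-1}{2(p+1)}(K+M)-\frac{\kappa-a}4D(u)=\frac a4D(u)+\frac{2(p-1)M-(3-p)K}{4(p+1)}.\tag{5.2}$$
If $p\ge3$, the first expression gives
$$E_\kappa(u)\ge\tfrac14\big(aD(u)+M\big)\ge\tfrac{c_0}4\|u\|^2.\tag{5.3}$$

For $p<3$ we use the averages $\langle\varphi\rangle=\int\varphi u^2/\int u^2$. Write $\bar V=\langle V\rangle$ and $\operatorname{Var}V=\langle(V-\bar V)^2\rangle$.

**Lemma 7.** *Let $1<p<3$. There is $s_p>0$, with $s_p\ge\frac18$ for $p\ge2$, such that the following holds for all solutions of (5.1).*

*(i) If $\bar V>0$ and $\operatorname{Var}V\le s_p\bar V^2$, then $E_\kappa(u)\ge\frac a4D(u)$.*

*(ii) If $E_\kappa(u)<\frac a4D(u)$, then $\kappa\le\kappa_*$ and $\|u\|\le C_*$, where $\kappa_*$ and $C_*$ depend only on $a,p,V$.*

**Proof.** Since $\Delta u/u$ is bounded, the Harnack inequality and gradient estimates show that $|\nabla u|/u$ is bounded. Together with $u\in H^2$, this justifies the integrations by parts below. Put
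$$X=-\kappa\frac{\Delta u}u=u^{p-1}-V,\qquad Y=\kappa\frac{|\nabla u|^2}{u^2},\qquad\rho=\langle X\rangle=\langle Y\rangle=\frac K{\int u^2}.$$
Integration by parts gives $\langle Xu^{p-1}\rangle=p\langle Yu^{p-1}\rangle$, that is,
$$\langle X^2-pXY\rangle=\langle V(pY-X)\rangle.\tag{5.4}$$

For $\gamma\in\mathbb R$, let
$$H=\kappa\Big(\frac{\nabla^2u}u-\gamma\frac{\nabla u\otimes\nabla u}{u^2}\Big).$$
The identities $\int|\nabla^2u|^2=\int(\Delta u)^2$ and $\int\operatorname{div}(|\nabla u|^2\nabla u/u)=0$ give
$$\langle|H|^2\rangle=\langle X^2-\gamma(XY+Y^2)+\gamma^2Y^2\rangle.$$
Since $3|H|^2\ge(\operatorname{tr}H)^2=(X+\gamma Y)^2$,
$$\langle2X^2-5\gamma XY-\gamma(3-2\gamma)Y^2\rangle\ge0.\tag{5.5}$$
Take $\gamma=3(2p+3)/20$, and subtract twice (5.5) from five times (5.4). We obtain
$$\langle X^2+\beta XY+\delta Y^2\rangle\le5\langle V(pY-X)\rangle,\qquad\beta=\tfrac92-2p,\quad\delta=\tfrac9{100}(2p+3)(7-2p).\tag{5.6}$$

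Put $\delta_0=\delta-\beta^2/4$ and $\mu=1+\beta+\delta-\frac52(3-p)$. Both are concave in $p$, with the following values.

| $p$ | 1 | 2 | 3 |
|---|---|---|---|
| $\delta_0$ | 0.6875 | 1.8275 | 0.2475 |
| $\mu$ | 0.75 | 0.89 | 0.31 |

So both are positive on $[1,3]$. For real $x,y,z$ we have
$$x^2+\beta xy+\delta y^2=(x+\tfrac\beta2y)^2+\delta_0y^2,\qquad py-x=-(x+\tfrac\beta2y)+\tfrac94y.$$
Completing squares gives
$$5z(py-x)-(x^2+\beta xy+\delta y^2)\le\Lambda z^2,\qquad\Lambda=\frac{25}4\Big(1+\frac{81}{16\delta_0}\Big).$$
Apply this with $x=X-\rho$, $y=Y-\rho$ and $z=V-\bar V$, which have mean zero. Then (5.6) yields
$$\mu\rho^2+\frac52\rho\big[(3-p)\rho-2(p-1)\bar V\big]\le\Lambda\operatorname{Var}V.\tag{5.7}$$

(i) Set
$$s_p=\frac{4\mu(p-1)^2}{\Lambda(3-p)^2}.$$
If $(3-p)\rho>2(p-1)\bar V>0$, then (5.7) gives $\operatorname{Var}V>s_p\bar V^2$. So the hypothesis implies $(3-p)K\le2(p-1)M$, and (5.2) proves (i).

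For $2\le p<3$, concavity gives $\mu\ge0.89(3-p)$ and $\delta_0\ge1.8(3-p)$. Hence $\Lambda\le24/(3-p)$ and $s_p\ge0.89/6>1/8$.

(ii) By (5.7), $\rho\le C(p,\|V\|_\infty)$. Also $\operatorname{Var}V\le\langle h^2\rangle$ and $\bar V\ge V_\infty-\langle h^2\rangle^{1/2}$. So if $E_\kappa(u)<\frac a4D(u)$, part (i) bounds $\langle h^2\rangle$ below by a positive constant. Since $h$ is bounded and tends to $0$, there is a fixed ball $B$ such that
$$\int u^2\le C\int_Bu^2.$$
By the Sobolev inequality, $\int_Bu^2\le CD(u)=C\rho\kappa^{-1}\int u^2$. Hence $\kappa\le\kappa_*$.

Estimate (3.3) used only hypothesis (a), so it applies to $u(\sqrt\kappa\,\cdot)$. As $a\le\kappa\le\kappa_*$, it bounds $\int_Bu^2$. Therefore $\int u^2$ and $D(u)=\rho\kappa^{-1}\int u^2$ are bounded. ∎

We also need a form of the moving plane method [GNN]. Fix a unit vector $e$. Let $\Sigma_\lambda=\{x\cdot e>\lambda\}$, and let $u^\lambda$ denote the reflection of $u$ in $\partial\Sigma_\lambda$.

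**Lemma 8.** *Let $u$ solve (5.1). Suppose that for every $\lambda>\lambda_0$ we have $V\ge V^\lambda$ and $V\not\equiv V^\lambda$ in $\Sigma_\lambda$. Then $u\le u^\lambda$ in $\Sigma_\lambda$ for all $\lambda\ge\lambda_0$. In particular $\partial_eu\le0$ in $\Sigma_{\lambda_0}$.*

**Proof.** In $\Sigma_\lambda$, the function $z=u^\lambda-u$ satisfies
$$-\kappa\Delta z+Vz=(u^\lambda)^p-u^p+(V-V^\lambda)u^\lambda.$$
Testing with its negative part $z^-$, extended by zero, gives
$$c_0\|z^-\|^2\le C\|u\|^{p-1}_{L^{p+1}(\Sigma_\lambda\cap\{z<0\})}\|z^-\|^2.$$
So $z\ge0$ whenever this $L^{p+1}$ norm is small, and in particular for large $\lambda$.

If $z\ge0$ for some $\lambda>\lambda_0$, then $z>0$ by the strong maximum principle. By dominated convergence, the norm is then small for nearby $\lambda$. Thus the set of $\lambda$ with $z\ge0$ is nonempty, open and closed in $(\lambda_0,\infty)$. The case $\lambda=\lambda_0$ follows by continuity. ∎

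**Proof of Theorem 2.** Let $m$ be the infimum of $I$ over the solutions of (K). By Theorem 1, $m\le c<c_\infty(a)$. Take solutions $u_n$ with $c\ge I(u_n)\to m$. By (5.3) or Lemma 7(ii), $D(u_n)$ is bounded. By (2.2), $(u_n)$ is bounded, so $m>-\infty$. Also $\inf_n\|u_n\|>0$, because $c_0\|u_n\|^2\le C\|u_n\|^{p+1}$.

We may assume $D(u_n)\to A$. Then $(u_n)$ is a bounded Palais–Smale sequence for $J_\kappa$ with $\kappa=a+bA$. We apply the standard splitting lemma ([BC]; see also [LY, Lemma 3.4]). Along a subsequence,
$$u_n=u+\sum_{j=1}^lw_j(\cdot-y_n^j)+o(1)\quad\text{in }H^1.$$
Here $J_\kappa'(u)=0$, each $w_j\ne0$ solves $-\kappa\Delta w_j=g(w_j)$, and the points $y_n^j$ tend to infinity and move apart from one another. Both $D$ and the energy split additively in the limit. With $d_j=D(w_j)$, (2.4) gives
$$A=D(u)+\sum_jd_j,\qquad m=E_\kappa(u)+\sum_j\Big(\frac a3+\frac{bA}{12}\Big)d_j.\tag{5.8}$$

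If $l=0$, then $u$ is a ground state. Suppose $l\ge1$. By (2.5), the last sum is at least $c_\infty(a)>m$. Hence $u\neq0$, so $u$ solves (5.1), and
$$E_\kappa(u)<0.\tag{5.9}$$
For $p\ge3$ this contradicts (5.3). For $p<3$ we treat the four conditions in turn.

*Condition 1.* If $\theta V_\infty\le V\le V_\infty$, then
$$\operatorname{Var}V\le(V_\infty-\bar V)(\bar V-\theta V_\infty)\le\frac{(1-\theta)^2}{4\theta}\bar V^2.$$
Choose $\theta_p\in(0,1)$ with $(1-\theta_p)^2\le4\theta_ps_p$. The value $\frac12$ works when $s_p\ge\frac18$. Then Lemma 7(i) contradicts (5.9).

*Condition 2.* Suppose $h=0$ outside $B_{\lambda_0}$. We may assume $y_n^1/|y_n^1|\to e$. By Lemma 8, $\partial_eu_n\le0$ in $\Sigma_{\lambda_0}$. Hence $\partial_ew_1\le0$ in $\mathbb R^3$. This is impossible for a nonzero $H^1$ function.

*Condition 3.* By (5.9) and Lemma 7(ii), $\kappa\le\kappa_*$ and $\|u\|\le C_*$. By (2.4), $\kappa\ge bd_1\ge b\sqrt{\kappa/(6S)}$. Hence $b^2\le6S\kappa_*$.

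For a lower bound on $b$, the first expression in (5.2) and (5.9) give
$$bA=\kappa-a\ge\frac{2c_0(p-1)}{p+1}.$$
The same expression gives $E_\kappa(u)\ge-\kappa_*C_*^2$. So (5.8) yields
$$A\le C_*^2+\frac3a\big(c_\infty(a)+\kappa_*C_*^2\big).$$
The right side is bounded uniformly for $b\le1$. Thus $b$ lies in a compact subinterval of $(0,\infty)$ that depends only on $a,p,V$. Take this interval as $[b_1,b_2]$.

*Condition 4.* Put $M'=-\int V\operatorname{div}(xu^2)$. Multiplying (5.1) by $x\cdot\nabla u$ gives
$$K+3M+M'=\frac6{p+1}(K+M).$$
Eliminating $K$ from (5.2),
$$4(5-p)E_\kappa(u)=(5-p)aD(u)+(p-1)M-(3-p)M'.\tag{5.10}$$
We may test condition 4 with $u^2$, by approximation and exponential decay. Hardy's inequality $\int u^2/(4|x|^2)\le D(u)$ then gives $E_\kappa(u)\ge0$. This contradicts (5.9). ∎

**Remark 9.** Formulas (5.3) and (5.10) hold for solutions of any sign when $f(u)=|u|^{p-1}u$. Suppose that $p\ge3$, or that condition 4 holds with $a$ replaced by a smaller number. This covers the hypotheses of [LY]. Then $E_\kappa(u)\ge c_1D(u)$ for some $c_1>0$ and all such solutions. The same proof therefore also gives a minimizer of $I$ among all nontrivial solutions. By Theorem 3, this minimizer may have to change sign.

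## 6. Proof of Theorem 3

Let $t$ be large. Constants in this section do not depend on $t$. Put
$$a=t^{-4},\qquad p=2+t^{-7},\qquad V(x)=\min\{\max\{1,|x|\},t^5\}.$$
Then $V$ is Lipschitz, $1\le V\le V_\infty=t^5$, $x\cdot\nabla V$ is bounded, and
$$V-x\cdot\nabla V=\mathbf 1_{B_1}+t^5\mathbf 1_{\{|x|>t^5\}}\ge0.$$
So the hypotheses of [LY] hold. For any $b$, the Nehari and Pohozaev identities show, as in [LY], that every solution of any sign satisfies
$$6I(u)=\frac32aD(u)+\frac12\int_{B_1}u^2+\frac{t^5}2\int_{|x|>t^5}u^2+\frac{p-2}{p+1}\int|u|^{p+1}.\tag{6.1}$$

**A sign-changing solution of small energy.** Let
$$W(x)=V(tx)/t=\min\{\max\{1/t,|x|\},t^4\}.$$
Minimize $\int(|\nabla w|^2+Ww^2)$ over functions that are odd in $x_1$ and odd in $x_2$, subject to $\|w\|_{L^{p+1}}=1$.

Since $W\le1$ in $B_1$, the infimum is at most $C$. The corresponding infimum for the constant potential $t^4$ tends to infinity with $t$. For large $t$, the usual Brezis–Lieb argument therefore shows that the first infimum is attained. By symmetric criticality, a multiple $w\ne0$ of the minimizer solves
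$$-\Delta w+Ww=|w|^{p-1}w.$$

Since $W\ge0$ everywhere and $W\ge1$ outside $B_1$, we have $\|w\|\le C$. Since $-\Delta|w|\le|w|^p$, also $\|w\|_\infty\le C$. Hence $w$ is bounded in $C^{1,1/2}(B_{1/2})$. Oddness gives $w(0)=0$ and $\nabla w(0)=0$. So $|w(x)|\le C|x|^{3/2}$ in $B_{1/2}$, and
$$\int_{B_{1/t}}w^2\le Ct^{-6}.$$
Next test the equation with $w\eta^2$, where $\eta=0$ in $B_{t^4/2}$, $\eta=1$ outside $B_{t^4}$, and $|\nabla\eta|\le Ct^{-4}$. This gives $\int(W-|w|^{p-1})w^2\eta^2\le Ct^{-8}$. Therefore
$$\int_{|x|>t^4}w^2\le Ct^{-12}.$$

The sign-changing function $u(x)=t^{1/(p-1)}w(x/t)$ solves $-t^3\Delta u+Vu=|u|^{p-1}u$. Since $p>2$,
$$D(u)\le Ct^3,\quad\int_{B_1}u^2\le Ct^{-1},\quad t^5\int_{|x|>t^5}u^2\le Ct^{-2},\quad\int|u|^{p+1}\le Ct^6.$$
Define $b=(t^3-a)/D(u)$. Then $b\ge1/C$, and $u$ solves the Kirchhoff equation. By (6.1), $I(u)\le C/t$.

**Positive solutions.** Let $U$ be any positive solution with these parameters, and put $\kappa=a+bD(U)$. Lemma 8 applies with $\lambda_0=0$ and every $e$. So $U$ is radial and nonincreasing. Since $V\ge1$,
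$$\kappa D(U)+\int U^2\le\int U^{p+1}\le\int U^2+CD(U)^3.$$
The first inequality gives $U(0)\ge1$. Together they give $bD(U)^2\le CD(U)^3$, so $\kappa\ge b^2/C$.

From $-\kappa\Delta U\le U(0)^p$ and radial symmetry,
$$U(x)\ge U(0)-\frac{U(0)^p|x|^2}{6\kappa}.$$
Thus $U\ge U(0)/2$ where $|x|^2\le3\kappa U(0)^{1-p}$. Since $p\le7/3$ and $U(0)\ge1$,
$$\int_{B_1}U^2\ge\frac1C\,U(0)^2\min\big\{1,(\kappa U(0)^{1-p})^{3/2}\big\}\ge\frac1C\min\{1,\kappa^{3/2}\}.$$
By (6.1), $I(U)$ is bounded below by a positive constant independent of $t$ and $U$. For large $t$, this constant exceeds $I(u)$. ∎
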